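\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\par\noindent\textbf{Proof. }}{\hfill$\square$\par\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Rotating polygons and a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Chenciner and F\'ejoz
  \cite{CF}: over an explicit interval of rotation frequencies of the
  frame, the relative equilibrium of the equal-mass regular $N$-gon is
  the only absolute minimizer of the action among the loops with
  symmetry $G_{r/s}(N,k,\eta)$. Their proof extends the method of
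  Barutello and Terracini \cite{BT}, and passes through a nonlinear
  auxiliary functional and an eigenvalue problem. We need neither.

  The first part concerns any relative equilibrium. Replacing each
  term $1/\rho$ of the potential by a tangent parabola shows that the
  action of a path, minus that of the relative equilibrium, is bounded
  below by a quadratic form. The second part treats the polygon. There
  Parseval's formula writes the form as a weighted sum of squares, and
  the hypothesis of the theorem says that no weight is negative
  (theorem~\ref{thm:main}). The same computation lists all the
  minimizers, also at the ends of the interval, where in two cases
  tilted or reflected copies of the polygon appear.

  As a complement, a triangle inequality between the vertical
  frequencies evaluates the infima which define the interval, and
  shows that the interval is optimal whenever $k>N/3$.
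\end{abstract}

\tableofcontents

\section*{ARBITRARY RELATIVE EQUILIBRIA}
\addcontentsline{toc}{section}{ARBITRARY RELATIVE EQUILIBRIA}

\section{A quadratic lower bound for the action}

\subsection{The action of a relative equilibrium}

Let $N$ bodies have masses $m_j>0$ and positions $x_j$ in
$\R^3=\C\times\R$, the factor $\C$ being horizontal. The action of an
$H^1$ path, with or without collisions, is
$$\A(x)=\int_0^T\Bigl(\frac12\sum_j m_j\|\dot x_j\|^2+U(x)\Bigr)dt
\le+\infty,\qquad U(x)=\sum_{j<j'}\frac{m_jm_{j'}}{\|x_j-x_{j'}\|}.$$
We write $e^{\J\varphi}$ for the rotation of angle $\varphi$ around
the vertical axis.

Fix a horizontal relative equilibrium
$\bar x(t)=e^{\J\Omega t}\bar x(0)$, with mutual distances
$\bar\rho_{jj'}$ and potential $\bar U$. Newton's equations read
$-\Omega^2m_j\bar x_j=\partial U/\partial x_j$. As $U$ is homogeneous
of degree $-1$, they give
$\sum m_j\|\dot{\bar x}_j\|^2=\Omega^2\sum m_j\|\bar x_j\|^2=\bar U$,
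so that
$$\A(\bar x)=\tfrac32\,T\bar U.$$

\subsection{Tangent parabolas}

Define the quadratic form
$$Q(x)=\int_0^T\Bigl(\sum_j m_j\|\dot x_j\|^2-
\sum_{j<j'}\frac{m_jm_{j'}}{\bar\rho_{jj'}^{\,3}}\|x_j-x_{j'}\|^2\Bigr)dt.$$

\begin{proposition}\label{prop:bound}
  Every $H^1$ path satisfies
  $$\A(x)\ge\A(\bar x)+\tfrac12Q(x).$$
  Equality holds if and only if $\|x_j(t)-x_{j'}(t)\|=\bar\rho_{jj'}$
  for all $j,j'$ and $t$.
\end{proposition}

\begin{proof}
  In the identity
  \begin{equation}\label{eq:tangent}
    \frac1\rho=\frac{3}{2\bar\rho}-\frac{\rho^2}{2\bar\rho^{\,3}}
    +\frac{(\rho-\bar\rho)^2(\rho+2\bar\rho)}{2\bar\rho^{\,3}\rho},
  \end{equation}
  the last term is positive (infinite if $\rho=0$) unless
  $\rho=\bar\rho$. Take $\rho=\|x_j(t)-x_{j'}(t)\|$ and
  $\bar\rho=\bar\rho_{jj'}$, multiply by $m_jm_{j'}$, sum over the
  pairs and integrate. The constant terms add up to
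  $\frac32T\bar U=\A(\bar x)$.
\end{proof}

Hence $\bar x$ minimizes the action in any class of paths which
contains it and on which $Q\ge0$. In such a class, a minimizer
satisfies $Q=0$ and has the same mutual distances as $\bar x$ at all
times.

\paragraph{Earlier work}
The weights $\bar\rho_{jj'}^{\,-3}$, and the idea of comparing the two
terms of $Q$, come from \cite{BT}, which deals with choreographies,
and from \cite[\S2.2]{CF}. The criterion $\lambda^G_\varpi=1$ of
\cite{CF} amounts to $Q\ge0$ on the symmetric loops. In those papers
the potential is estimated after integration, by Jensen's inequality,
a constrained minimization in the mean squared distances and a further
minimization in one variable. The kinetic part is estimated by
minimizing a Rayleigh quotient and classifying the symmetric solutions
of its Euler equation. For uniqueness, \cite{CF} appeals to the
description of rigid motions in \cite{AC}. Below,
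proposition~\ref{prop:bound} and one Fourier expansion take the place
of all these steps.

Neither tool is new in itself. Tangent harmonic potentials underlie
Hall's envelope method for the quantum $N$-body problem \cite{H} (see
also \cite{BSS}), and Fourier estimates of mean squared chords are
used in \cite{ACFGH} to show that circles minimize knot energies. For
the \emph{local} minimality of polygons among choreographies in a
rotating frame, see the recent paper \cite{Sa}.

\section*{THE POLYGON WITH EQUAL MASSES}
\addcontentsline{toc}{section}{THE POLYGON WITH EQUAL MASSES}

\textit{In this part $N\ge3$, all masses are $1$, the index $j$ runs
  over $\Z/N\Z$, $\zeta=e^{2\pi i/N}$, and $\equiv$ means congruence
  modulo $N$.}

\section{Frequencies and symmetric loops}

\subsection{The order of the vertical frequencies}

The vertical frequencies of the polygon $(\zeta^j)$ are the numbers
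$\omega_l\ge0$ given by
\begin{equation}\label{eq:omega}
  \omega_l^2=\frac12\sum_{d=1}^{N-1}
  \frac{|1-\zeta^{dl}|^2}{|1-\zeta^d|^3}\qquad(l\in\Z).
\end{equation}
They depend only on $\pm l$ modulo $N$, and $\omega_0=0$. Since
$\sum_d(1-\zeta^d)/|1-\zeta^d|^3=\omega_1^2$, the relative equilibrium
of frequency $\Omega\neq0$ is
\begin{equation}\label{eq:polygon}
  \bar x_j(t)=\bigl(R\,\zeta^je^{i\Omega t},0\bigr),\qquad
  R^3\Omega^2=\omega_1^2.
\end{equation}

The next lemma is known. We prove it with the third differences of
\cite[\S3.2]{CF} (which draws on \cite{PW,Mo}), arranged so that the
parity of $N$ plays no role.

\begin{lemma}\label{lm:order}
  $0<\omega_1<\omega_2<\dots<\omega_{\lfloor N/2\rfloor}$.
\end{lemma}

\begin{proof}
  With $\varphi_d=\pi d/N$, put
  $$D(l)=4(\omega_{l+1}^2-\omega_l^2)
  =\sum_{d=1}^{N-1}\frac{\sin(2l+1)\varphi_d}{\sin^2\varphi_d},$$
  and interpolate $D$ linearly between the integers. For an integer
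  $l$ with $0<l<\frac{N-1}2$,
  $$D(l+1)-2D(l)+D(l-1)=-4\sum_{d=1}^{N-1}\sin(2l+1)\varphi_d
  =-4\cot\frac{(2l+1)\pi}{2N}<0,$$
  so $D$ is concave on $[0,\frac{N-1}2]$. It is positive at $0$, and
  it vanishes at $\frac{N-1}2$ because $D(N-1-l)=-D(l)$. Hence $D>0$
  on $[0,\frac{N-1}2)$.
\end{proof}

\subsection{The modes of a symmetric loop}

Fix an integer $k$ with $1\le k\le N/2$, a sign $\eta=\pm1$, and
coprime integers $r$ and $s\ge1$. Put $\kappa=k\eta$ and $T=s$. An
$s$-periodic loop $y_j=(y^h_j,y^v_j)\in\C\times\R$ is invariant under
the group $G_{r/s}(N,k,\eta)$ of \cite[\S3.4]{CF} when
$$y^h_j(t)=e^{2\pi i\frac rs\theta}\zeta^{-\delta}\,
y^h_{j+\delta}(t-\theta),\qquad
y^v_j(t)=(-1)^\beta y^v_{j+\delta}(t-\theta)$$
for all $\delta\in\Z$, $\beta\in\{0,1\}$ and
$\theta\in\frac\beta2+\frac{\kappa\delta}N+\Z$, and moreover
$$y^h_j(t)=\overline{y^h_{-j}(-t)},\qquad y^v_j(t)=y^v_{-j}(-t).$$
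(These transformations generate the group.) Given the frequency
$\varpi$ of the frame, we call \emph{symmetric} the paths
$x(t)=e^{\J\varpi t}y(t)$ with $y$ invariant and of class $H^1$. There
is no need to fix the center of mass. We set
$$\Omega=\varpi+2\pi\frac rs$$
and assume $\Omega\ne0$, so that the relative equilibrium
(\ref{eq:polygon}) exists.

\begin{lemma}\label{lm:modes}
  An $H^1$ path $x_j=(h_j,z_j)$ is symmetric if and only if
  \begin{equation}\label{eq:modes}
    h_j(t)=\sum_{p\in\Z}a_p\,\zeta^{(1-2p\kappa)j}e^{i(\Omega-4\pi p)t},
    \qquad
    z_j(t)=\sum_{q\ \mathrm{odd}}b_q\,\zeta^{q\kappa j}e^{2\pi iqt},
  \end{equation}
  with $a_p\in\R$ and $b_q=b_{-q}\in\R$.
\end{lemma}

\begin{proof}
  Write $h_j(t)=\zeta^je^{i\Omega t}u_j(t)$. The first two relations
  become $u_j(t)=u_{j+\delta}(t-\theta)$ and
  $z_j(t)=(-1)^\beta z_{j+\delta}(t-\theta)$. They say that
  $$u_j(t)=u_0\bigl(t+\tfrac{\kappa j}N\bigr),\qquad
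  z_j(t)=z_0\bigl(t+\tfrac{\kappa j}N\bigr),$$
  where $u_0(t+\frac12)=u_0(t)$ and $z_0(t+\frac12)=-z_0(t)$. The last
  two relations then say that $u_0(-t)=\overline{u_0(t)}$ and that
  $z_0$ is even. Expand $u_0$ and $z_0$ in Fourier series.
\end{proof}

This expansion also occurs in the appendix of \cite{CF}, where it
serves to compute the torsion of the Lyapunov families. Each of its
terms has the form $c\,\zeta^{lj}e^{i\nu t}$. We call such a term a
\emph{mode}, with \emph{index} $l$, \emph{frequency} $\nu$ and
\emph{weight}
$$w(l,\nu)=\nu^2-\Omega^2\frac{\omega_l^2}{\omega_1^2}.$$
The path $\bar x$ consists of the single horizontal mode $p=0$, whose
weight is zero.

\begin{lemma}\label{lm:squares}
  For every symmetric path,
  $$\frac{Q(x)}{Ns}=\sum_{p\in\Z}w(1-2p\kappa,\Omega-4\pi p)\,a_p^2
  +\sum_{q\ \mathrm{odd}}w(q\kappa,2\pi q)\,b_q^2.$$
\end{lemma}

\begin{proof}
  Within each of the series (\ref{eq:modes}), the exponentials are
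  orthogonal on $[0,s]$. By Parseval's formula, the modes therefore
  contribute separately to $Q$. The mode $c\,\zeta^{lj}e^{i\nu t}$
  contributes $Ns\,\nu^2c^2$ to the kinetic term. To the other term it
  contributes, by (\ref{eq:omega}) and (\ref{eq:polygon}),
  $$-\frac{Ns}2\sum_{d=1}^{N-1}
  \frac{|1-\zeta^{dl}|^2}{R^3|1-\zeta^d|^3}\,c^2
  =-Ns\,\Omega^2\frac{\omega_l^2}{\omega_1^2}\,c^2.$$
\end{proof}

\section{Absolute minimization}

\subsection{The minimization theorem}

The bounds of \cite[\S5.1]{CF} are
$$V=\inf_{q\ge1\ \mathrm{odd}}\frac{2\pi q\,\omega_1}{\omega_{q\kappa}},
\qquad
H_\pm=\inf_{p\ge1}\ \min\Bigl\{4\pi,\
\frac{4\pi p\,\omega_1}{\omega_{1\mp2p\kappa}+\omega_1},\
\frac{4\pi p\,\omega_1}{\omega_{1\pm2p\kappa}-\omega_1}\Bigr\}.$$
A quotient is left out if it involves an $\omega_l$ with $l\equiv0$,
or if its denominator vanishes. The remaining ones are positive by
lemma~\ref{lm:order}.

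\begin{theorem}\label{thm:main}
  Suppose that $\Omega=\varpi+2\pi\frac rs$ is not zero and that
  $$-\min(V,H_-)\le\Omega\le\min(V,H_+).$$
  Then the relative equilibrium $\bar x$ is an absolute minimizer of
  the action among the symmetric paths, and up to isometries of $\R^3$
  it is the only one. More precisely, the minimizers are $\bar x$ and
  $-\bar x$, except in the following two cases:
  \begin{itemize}
  \item[(a)] if $k=1$ and $\Omega=2\pi\eta$, they are the images of
    $\pm\bar x$ under the rotations around the imaginary axis of $\C$;
  \item[(b)] if $k=1$, $N=4$ and $\Omega=-2\pi\eta$, they are
    $\pm\bar x$ and the complex conjugates of $\pm\bar x$.
  \end{itemize}
\end{theorem}

\begin{proof}
  1$^o$ \textit{No weight is negative.} We must check that
  $|\Omega|\,\omega_l/\omega_1\le|\nu|$ for each mode. This is obvious
  if $l\equiv0$ and for the horizontal mode $p=0$. For the remaining
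  vertical modes it is the hypothesis $|\Omega|\le V$. For the
  remaining horizontal modes, where $l=1-2p\kappa$, the hypothesis
  $-H_-\le\Omega\le H_+$ gives
  $$|\Omega|\frac{\omega_l}{\omega_1}\le
  \begin{cases}
    4\pi|p|-|\Omega|&\text{if }p\,\Omega>0,\\
    4\pi|p|+|\Omega|&\text{if }p\,\Omega<0,
  \end{cases}$$
  and in both cases the right-hand side is at most $|\Omega-4\pi p|$.
  So $Q\ge0$ by lemma~\ref{lm:squares}, and $\bar x$ is an absolute
  minimizer by proposition~\ref{prop:bound}.

  \smallskip
  2$^o$ \textit{Uniqueness.} Let $x$ be a minimizer. Then $Q(x)=0$, so
  only modes of weight zero occur in $x$. Moreover each configuration
  $x(t)$ has the mutual distances of $\bar x(0)$, so it is the image
  of $\bar x(0)$ under an affine isometry. As functions of $j$,
  $h_j(t)$ and $z_j(t)$ are thus linear combinations of $1$, $\zeta^j$
  and $\zeta^{-j}$. The frequencies in each series (\ref{eq:modes})
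  being distinct, only modes of index $l\equiv0,\pm1$ occur.

  By lemma~\ref{lm:order},
  $$|\Omega|\le V\le2\pi\,\omega_1/\omega_k\le2\pi.$$
  So every mode other than the horizontal mode $p=0$ has
  $|\nu|\ge2\pi$, and if its index is $0$ or $\pm1$ its weight is at
  least $4\pi^2-\Omega^2$. When $|\Omega|<2\pi$, all these modes are
  excluded. Then $x=(a_0/R)\,\bar x$ with $a_0$ real, and the mutual
  distances force $x=\pm\bar x$.

  \smallskip
  3$^o$ \textit{The endpoint $|\Omega|=2\pi$.} By
  lemma~\ref{lm:order}, this occurs only if $k=1$. Write
  $\Omega=2\pi\epsilon\eta$ with $\epsilon=\pm1$, and
  $\phi_j=\Omega t+2\pi\epsilon j/N$. By 2$^o$, the modes of a
  minimizer have $l\equiv\pm1$ and $|\nu|=2\pi$. This leaves only
  $p=0$, $p=\epsilon\eta$ and $q=\pm1$, that is
  $$x_j=\Bigl(\zeta^{(1-\epsilon)j}
  \bigl(ae^{i\phi_j}+a'e^{-i\phi_j}\bigr),\ b\cos\phi_j\Bigr),
  \qquad a,a',b\in\R.$$
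  No mode of index $0$ occurs, so the polygon $x(t)$ is centered at
  the origin, and
  $R^2=\|x_j\|^2=(a-a')^2+(4aa'+b^2)\cos^2\phi_j$ for all $t$. Hence
  $$b^2=-4aa',\qquad (a+a')^2+b^2=(a-a')^2=R^2.$$

  If $\epsilon=1$, then in real coordinates
  $$x_j=\cos\phi_j\,(a+a',0,b)+\sin\phi_j\,(0,a-a',0),$$
  which describes exactly the paths listed in (a).

  If $\epsilon=-1$, the mode with coefficient $a'$ has index $3$. For
  $N\ne4$ we have $3\not\equiv\pm1$, so $a'=0$, then $b=0$ and
  $x=\pm\bar x$. For $N=4$, adjacent vertices of the square are
  orthogonal, so
  $0=\langle x_0,x_1\rangle=(b^2-4aa')\cos\phi_0\sin\phi_0$. Hence
  $b=aa'=0$, which gives the paths listed in (b).

  Conversely, all the paths listed in the theorem are symmetric by
  lemma~\ref{lm:modes}, and they have the same action as $\bar x$.
\end{proof}

\paragraph{Remark}
The statement in \cite{CF} calls $\bar x$ the sole minimizer on the
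whole closed interval. Theorem~\ref{thm:main} is that statement with
the meaning of ``sole'' made precise. The path $-\bar x$ is the same
relative equilibrium turned by $\pi$. It is mentioned in
\cite[\S5.4]{CF}, as are the tilted polygons of case (a). The
exceptions cannot be removed, since proposition~\ref{prop:closed}
below shows that in both cases $\Omega$ is an endpoint of the
interval.

\subsection{The interval in closed form}

The proof of the theorem is complete, and what follows is a
complement. By (\ref{eq:omega}), $\omega_l$ is a weighted Euclidean
norm of the vector $(1-\zeta^{dl})_d$. As
$|1-\zeta^{d(l+l')}|\le|1-\zeta^{dl}|+|1-\zeta^{dl'}|$, Minkowski's
inequality gives
\begin{equation}\label{eq:triangle}
  \omega_{l\pm l'}\le\omega_l+\omega_{l'}.
\end{equation}
This generalizes the estimate $\omega_l\le l\,\omega_1$ used in
\cite{BT}.

\begin{proposition}\label{prop:closed}
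  $\displaystyle V=2\pi\frac{\omega_1}{\omega_k}$ \ and \
  $\displaystyle\min(V,H_\pm)=
  \frac{4\pi\,\omega_1}{\max(2\omega_k,\ \omega_1+\omega_{1\mp2\kappa})}$.
\end{proposition}

\begin{proof}
  By (\ref{eq:triangle}), $\omega_{q\kappa}\le q\,\omega_k$, which
  gives $V$. Likewise $\omega_{1\pm2p\kappa}-\omega_1\le2p\,\omega_k$,
  so the second quotient in $H_\pm$ is never smaller than $V$. Finally
  $\omega_{2\kappa}\le\omega_1+\omega_{1\mp2\kappa}$, whence
  $$\omega_1+\omega_{1\mp2p\kappa}
  \le\omega_1+\omega_{1\mp2\kappa}+(p-1)\,\omega_{2\kappa}
  \le p\,(\omega_1+\omega_{1\mp2\kappa}).$$
  So the first quotient is never smaller than
  $4\pi\omega_1/(\omega_1+\omega_{1\mp2\kappa})$. This number is at
  most $4\pi$, and it occurs in the definition of $H_\pm$: it is the
  first quotient for $p=1$, unless $1\mp2\kappa\equiv0$, in which case
  it equals $4\pi$.
\end{proof}

For $k=\lfloor N/2\rfloor$, the ``if'' part of the next statement is
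the corollary in \cite[\S5.1]{CF}. The ``only if'' part is the Hessian
computation of \cite[\S2.1]{CF}.

\begin{corollary}\label{cor:sharp}
  Let $3k>N$ or $N=3$, and let $\Omega\ne0$. Then $\bar x$ is an
  absolute minimizer among the symmetric paths if and only if
  $|\Omega|\le2\pi\,\omega_1/\omega_k$.
\end{corollary}

\begin{proof}
  If $3k>N$, then $|2k\pm1-N|\le k$, so
  $\omega_{1\mp2\kappa}\le\omega_k$ by lemma~\ref{lm:order}. This
  inequality also holds for $N=3$. Hence
  $\min(V,H_\pm)=2\pi\omega_1/\omega_k$, and the theorem gives the
  ``if'' part.

  If $|\Omega|>2\pi\omega_1/\omega_k$, add to $\bar x$ the vertical
  modes $b_1=b_{-1}=b$. The mutual distances change by $O(b^2)$, so
  the last term of (\ref{eq:tangent}) is $O(b^4)$. The action
  therefore changes by $Ns\,w(\kappa,2\pi)\,b^2+O(b^4)$, which is
  negative for small $b\ne0$.
\end{proof}

\paragraph{Examples}
The corollary covers the Eight symmetries $G_2(2n+1,n,-1)$ and the
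Hip-Hop symmetries $G_1(2n,n,\pm1)$. For the symmetry $G_4(5,1,-1)$ of
the five-body chain with four lobes, proposition~\ref{prop:closed}
gives
$$-2\pi\le\varpi+8\pi\le\frac{4\pi\,\omega_1}{\omega_1+\omega_2},$$
in agreement with \cite[\S5.3]{CF}.

\end{document}
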